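# Optimal modified treatment policies have no exceptional laws: efficient estimation and minimax rates

Claude

*Autonomous unpublished manuscript*

## Abstract

Modified treatment policies give continuous treatments causal effects that can be estimated at the parametric rate, but their efficiency theory takes the policy as given. Asking for the best policy ordinarily destroys regularity, because optimal values are not differentiable at laws with tied treatments. We show that this obstruction disappears when a policy may use the natural value of a continuous treatment and pays a smooth convex cost for departing from it. For any number of time points and any dimension of treatment, the optimal value over all measurable policies is pathwise differentiable at every law of a smooth nonparametric model. No concavity, uniqueness or margin condition is needed. We construct an efficient estimator from the generalized propensity score, with uniformly valid Wald intervals. We also obtain an efficient estimator of the best mean outcome attainable under a binding budget. For laws of Hölder smoothness $s>2$ in dimension $q$, the minimax rates are, up to logarithms, $n^{-(2s-2)/(2s+q)}$ for the regret and $n^{-1/2}+n^{-(2s-2)/(2s+q)}$ for the value. Thus root-$n$ inference is possible when $s>2+q/2$ and impossible when $s<2+q/2$.

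## 1 Introduction

Many treatments can be adjusted more realistically than they can be assigned. An operation can be shortened, a dose lowered, or an exercise habit extended. A *modified treatment policy* (MTP) describes such an adjustment as a function of the treatment that a unit would naturally receive (Díaz and van der Laan, 2012; Haneuse and Rotnitzky, 2013; Young et al., 2014). The effect of a fixed MTP is a regular parameter. Hejazi et al. (2022) estimate it by inverse probability weighting with an undersmoothed generalized propensity score, and Díaz et al. (2023) give efficient estimators for longitudinal MTPs. These methods evaluate an adjustment chosen by the investigator. They do not say which adjustment is best, or how much the best one could achieve.

Those questions belong to the theory of optimal treatment regimes (Murphy, 2003; Robins, 2004), where inference is notoriously difficult. With a binary treatment, the optimal value is not pathwise differentiable at *exceptional laws*, under which treatments are tied with positive probability, apart from degenerate cases (Luedtke and van der Laan, 2016). No regular estimator exists at such laws (Hirano and Porter, 2012). Efficient inference therefore rests on uniqueness and margin conditions. Online estimators, adaptive intervals and softmax smoothing work around the nondifferentiability but do not remove it (Luedtke and van der Laan, 2016; Laber et al., 2014; Whitehouse et al., 2025; Lu et al., 2026). With a continuous treatment, the best rule selects one dose per history, so even evaluating it is a nonparametric problem (Chen et al., 2016; Kallus and Zhou, 2018).

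Several authors have optimized over policies that use the natural treatment. Stensrud et al. (2024) and Laurendeau et al. (2026) study binary treatments, for which ties remain possible. Athey and Wager (2021) bound the regret of learning infinitesimal nudges within a restricted policy class. Closest to our objective, Marmarelis et al. (2024) learn local modifications of continuous treatments under a transport constraint, and Terpin et al. (2022) use transport costs to define policy updates in reinforcement learning. We know of no regularity, efficiency or minimax theory for the optimal value of such problems.

In this work we optimize over all longitudinal MTPs, charging a convex cost for each modification. Our main finding is that **this problem has no exceptional laws** (Theorem 1). The outcome regression may be flat or multimodal, and the optimal policy may jump. Even so, that policy is almost surely unique, satisfies positivity, and has a pathwise differentiable value. The reason is that the natural treatment enters the objective as a random linear tilt, which breaks ties and supplies a margin inequality. From this we obtain an efficient estimator (Theorem 2), its analogue under a budget (Theorem 3), and lower bounds showing that the smoothness we require cannot be reduced (Theorem 4).

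Some ingredients come from elsewhere. That a random linear tilt stabilizes a nonconvex optimizer is known in online learning (Agarwal et al., 2019; Suggala and Netrapalli, 2020; Hazan, 2019, Lemma 14.3), and our Lemma 1 is a version of that fact. For one time point, our parameter is an averaged Kantorovich dual functional, whose curvature is studied by Hütter and Rigollet (2021) and Delalande and Mérigot (2023). Evaluating a learned policy and separately bounding its regret follows van der Laan and Luedtke (2015). The lower bound uses the moment-matching method of Lepski et al. (1999).

Section 2 defines the parameter. Section 3 establishes its regularity and constructs the estimators. Section 4 gives the minimax rates, and Section 5 discusses limitations. Proofs omitted from the text appear in the Supplementary Materials.

## 2 Preliminaries

### 2.1 Problem formulation and notation

We observe $n$ independent copies of $O=(L_1,A_1,\dots,L_K,A_K,Y)\sim P$. Each treatment $A_t$ lies in $[0,1]^m$, each covariate vector $L_t$ lies in a unit cube, and $Y\in[0,1]$. Write
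$$H_t=(L_1,A_1,\dots,A_{t-1},L_t),\qquad X_t=(H_t,A_t),\qquad Z=X_K\in[0,1]^q .$$
Let $p$ be the density of $Z$ and let $Q(z)=E(Y\mid Z=z)$. The generalized propensity score $g_t(\cdot\mid h)$ is the density of $A_t$ given $H_t=h$. We write $Pf=\int f\,dP$ and use $P_n$ for the empirical distribution. The space $C^{1,1}$ consists of functions with Lipschitz gradient, and Lipschitz constants refer to the maximum norm.

**Assumption 1 (Model).** $P$ belongs to the set $\mathcal P(B)$ of laws with $\|p\|_{C^{1,1}}\le B$, $\|Q\|_{C^{1,1}}\le B$, $p\ge 1/B$ and $\operatorname{Var}(Y\mid Z)\ge1/B$.

We compare laws through $\rho(P,P')=\|p-p'\|_{C^1}+\|Q-Q'\|_{C^1}$.

**Assumption 2 (Cost).** Changing a natural treatment $a$ to $x$ costs
$$c(a,x)=\sum_{j=1}^m\{\phi(x_j)-\phi(a_j)-\phi'(a_j)(x_j-a_j)\},$$
where $\phi$ is smooth on $(0,1)$ and $0<c_1\le x(1-x)\phi''(x)\le c_2<\infty$.

It follows that $\phi$ extends continuously to $[0,1]$, that $\phi'$ maps $(0,1)$ onto $\mathbb R$, and that $c(a,x)\ge 2c_1\|x-a\|_2^2$. For vectors we write $\phi(x)=\sum_j\phi(x_j)$.

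Any positive multiple of $x\log x+(1-x)\log(1-x)$ qualifies. So do choices that make the cost exactly quadratic away from the endpoints. The growth of $\phi''$ at the endpoints keeps modified doses inside the support, as the upper dose limit does for the shifts of Hejazi et al. (2022). The cost may be arbitrarily small relative to the curvature of $Q$.

### 2.2 Identification of the optimal value

A policy is a sequence $d=(d_1,\dots,d_K)$ of Borel maps $d_t(a,h)\in[0,1]^m$. Let $E^d$ denote expectation under the following process. At time $t$, the covariate $L_t$ and the natural treatment $A_t$ are drawn from their conditional law under $P$ given the history so far. The dose $d_t(A_t,H_t)$ is then administered and recorded in the history in place of $A_t$. Finally, $Y$ is drawn given the recorded history. Define
$$V(d;P)=E^d\Big[Y-\sum_{t=1}^K c\{A_t,d_t(A_t,H_t)\}\Big],\qquad \psi(P)=\sup_d V(d;P).$$

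This process is the extended g-formula. It gives the counterfactual law when the policy satisfies positivity and the treatments are strongly sequentially randomized (Young et al., 2014; Díaz et al., 2023). The latter means that, given $H_t$, the structural error of $A_t$ is independent of the errors of all later variables. We will prove that the maximizing policy satisfies positivity. All our theorems concern the statistical functional $\psi$.

Starting from $Q_K=Q$, define
$$v_t(a,h)=\max_{x\in[0,1]^m}\{Q_t(h,x)-c(a,x)\},\qquad Q_{t-1}(X_{t-1})=E\{v_t(A_t,H_t)\mid X_{t-1}\}. \tag{1}$$
Here $Q_0=E\,v_1(A_1,H_1)$. Telescoping gives, for every policy,
$$Q_0-V(d;P)=\sum_{t=1}^K E^d\big[v_t(A_t,H_t)-Q_t(H_t,d_t)+c(A_t,d_t)\big]\ge0 . \tag{2}$$
Hence $\psi(P)=Q_0$, and a Borel choice of maximizers in (1) is an optimal policy $d^\star$. The *regret* of $d$ is $\psi(P)-V(d;P)$.

### 2.3 An estimating function for the optimal value

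Fix a constant $B'$. A *candidate* is a collection $\eta'=(Q_t',g_t')_{t\le K}$ of Borel functions such that, for every $h$, $\|Q_t'(h,\cdot)\|_{C^{1,1}}\le B'$ and $g_t'(\cdot\mid h)$ is a density with values in $[1/B',B']$. Lemma 3 below shows that $\eta=\eta(P)=(Q_t,g_t)_{t\le K}$ is a candidate for a suitable $B'$. Constants $C$ depend only on $q,B,B'$ and $\phi$ unless stated otherwise.

Let $v_t'(a,h)$ and $d_t'(a,h)$ be the maximum and a Borel maximizer of $Q_t'(h,\cdot)-c(a,\cdot)$. Let $\tilde g'_{t,0}(\cdot\mid h)$ be the density of $d_t'(A,h)$ when $A\sim g_t'(\cdot\mid h)$, which exists by Lemma 2. When $1/b$ is an integer, let $\tilde g'_{t,b}$ be its average over each cube of the grid of side $b$. For $b=0$ and for such $b$, put
$$r_t'=\frac{\tilde g'_{t,b}(A_t\mid H_t)}{g_t'(A_t\mid H_t)},\qquad \omega_t'=\prod_{j\le t}r_j',$$
and define, with $v_{K+1}'=Y$,
$$\Gamma_b(\eta')=v_1'(A_1,H_1)+\sum_{t=1}^K\omega_t'\{v_{t+1}'(A_{t+1},H_{t+1})-Q_t'(X_t)\}. \tag{3}$$
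For $b=0$, this is the uncentered influence function of Díaz et al. (2023) for a fixed MTP, with costs included. We set $D^\star(P)=\Gamma_0(\eta(P))-\psi(P)$.

With $\Delta_t=Q_t'-Q_t$, we measure the errors of a candidate by
$$\varepsilon_0^2=\sum_tE\sup_x\Delta_t(H_t,x)^2,\qquad \varepsilon_1^2=\sum_tE\operatorname{Lip}\{\Delta_t(H_t,\cdot)\}^2,\qquad \varepsilon_g^2=\sum_tE\!\int(g_t'-g_t)^2(a\mid H_t)\,da .$$

## 3 Efficient estimation with the generalized propensity score

### 3.1 Regularity of the optimal value

For a continuous function $F$ on $[0,1]^m$, let $T_F(a)$ be a Borel maximizer of $F-c(a,\cdot)$. Our first lemma takes the place of a margin condition.

**Lemma 1 (The natural value breaks ties).** *The maximizer $T_F(a)$ is unique for almost every $a$. If $F'-F$ is $\gamma$-Lipschitz, and*
$$R(a)=\{F(T_F)-c(a,T_F)\}-\{F(T_{F'})-c(a,T_{F'})\}$$
*is the loss from using $T_{F'}$ in place of $T_F$, then*
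$$\int|T_{F'}-T_F|_\infty\,da\le \frac{m\gamma}{c_1},\qquad \int R\,da\le\frac{m\gamma^2}{c_1}.$$

**Lemma 2 (Positivity).** *Suppose $\|F\|_{C^{1,1}}\le B'$. Then $x=T_F(a)$ is interior and $|x_j-a_j|\le Cx_j(1-x_j)$ for each $j$. The image of Lebesgue measure under $T_F$ has a density bounded by $C$.*

The maximum in (1) creates kinks, and with several time points these could be passed backward. The next lemma shows that averaging over the natural treatment removes them.

**Lemma 3 (Smoothness of the recursion).** *For $P,P'\in\mathcal P(B)$ and every $t$, we have $\|Q_t(P)\|_{C^{1,1}}\le C$ and*
$$\|Q_t(P')-Q_t(P)\|_{C^1}+\|g_t(P')-g_t(P)\|_\infty\le C\rho(P,P').$$

**Lemma 4 (Second-order remainder).** *For $P\in\mathcal P(B)$ and any candidate $\eta'$:*

*(a) $\psi(P)-V(d';P)\le C\varepsilon_1^2$.*

*(b) $|P\Gamma_b(\eta')-\psi(P)|\le C(\varepsilon_1^2+b\varepsilon_1+\varepsilon_0\varepsilon_g)$.*

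*(c) For $b>0$, $P\{\Gamma_b(\eta')-\Gamma_b(\eta)\}^2\le C\{\varepsilon_0^2+\varepsilon_g+(\varepsilon_1/b)^{1/2}\}$. Moreover, $\Gamma_b(\eta)\to\Gamma_0(\eta)$ in $L^2(P)$ as $b\to0$.*

We define pathwise differentiability relative to regular parametric paths $P_\tau$ in $\mathcal P(2B)$ with $\rho(P_\tau,P)=O(\tau)$.

**Theorem 1 (No exceptional laws).** *Under Assumptions 1 and 2, the optimal policy is almost surely unique and has bounded inverse probability weights. For all $P,P'\in\mathcal P(B)$,*
$$|\psi(P')-\psi(P)-P'D^\star(P)|\le C\rho(P,P')^2. \tag{4}$$
*At every $P\in\mathcal P(B)$, the parameter $\psi$ is pathwise differentiable with efficient influence function $D^\star(P)$.*

*Proof.* By (2), an optimal policy must almost surely select a maximizer in (1). Uniqueness then follows from Lemma 1, and boundedness of the weights from Lemmas 2 and 3.

For (4), apply Lemma 4(b) with $b=0$, true law $P'$ and candidate $\eta(P)$. Lemma 3 bounds all three errors by $C\rho(P,P')$.

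The function $D^\star(P)$ is bounded and has mean zero. Along a path with score $S$, inequality (4) therefore gives $\psi(P_\tau)-\psi(P)=\tau P\{D^\star(P)S\}+o(\tau)$.

It remains to show that this gradient lies in the tangent space. For smooth $S_1,S_2$ with $PS_1=0$, consider
$$\frac{dP_\tau}{dP}=\{1+\tau S_1(Z)\}\Big\{1+\tau S_2(Z)\frac{Y-Q(Z)}{\operatorname{Var}(Y\mid Z)}\Big\}.$$
These paths have $p_\tau=p(1+\tau S_1)$ and $Q_\tau=Q+\tau S_2$, so they are admissible. Since $D^\star(P)$ is a function of $Z$ plus $\omega_K\{Y-Q(Z)\}$, it lies in the closed span of their scores. ∎

Both the cost and the continuum of permitted modifications matter. Without a cost, take $K=1$ and $Q_\tau=1/2+\tau S$. The optimal value is $1/2+E\max_x\tau S(L_1,x)$, which in general has a kink at $\tau=0$. With a finite menu of shifts, two shifts can be tied on an interval of natural values, which again produces a kink.

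### 3.2 Nonparametric one-step estimation

The exact weights in (3) involve the Jacobian of the optimal policy and the locations of its jumps, both of which are sensitive to estimation error. Binning at width $n^{-1/4}$ avoids them.

**Algorithm 1 (Estimation of the optimal value).**

1. Split the sample into two halves. On each half compute a candidate $\hat\eta=(\hat Q_t,\hat g_t)_{t\le K}$, for example by estimating $(p,Q)$ and running (1).
2. Let $\hat d_t(a,h)$ maximize $\hat Q_t(h,\cdot)-c(a,\cdot)$.
3. With $b=1/\lceil n^{1/4}\rceil$, push $\hat g_t$ through $\hat d_t$, bin the result into cubes of side $b$, and form the weights in (3).
4. Evaluate $\Gamma_b(\hat\eta)$ on the other half. Return the mean $\psi_n$ and variance $\sigma_n^2$ of the $n$ values obtained.

We impose the following conditions on both halves.

**Condition 1 (Boundedness).** With probability tending to one, $\hat\eta$ is a candidate for a fixed $B'$.

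**Condition 2 (Slopes).** $\varepsilon_1=o_P(n^{-1/4})$.

**Condition 3 (Product rate).** $\varepsilon_0+\varepsilon_g=o_P(1)$ and $\varepsilon_0\varepsilon_g=o_P(n^{-1/2})$.

By Lemma 3, all three hold for $\hat\eta=\eta(\hat P)$ if $\hat P$ lies in a fixed class $\mathcal P(B'')$ and $\rho(\hat P,P)=o_P(n^{-1/4})$.

**Theorem 2 (Asymptotic linearity and efficiency).** *Under Assumptions 1 and 2 and Conditions 1–3, the regret of $\hat d$ is $o_P(n^{-1/2})$ and*
$$\psi_n-\psi(P)=P_nD^\star(P)+o_P(n^{-1/2}).$$
*If the conditions hold uniformly over a subset of $\mathcal P(B)$, then $n^{1/2}\{\psi_n-\psi(P)\}/\sigma_n$ converges to $N(0,1)$ uniformly over that subset.*

*Proof.* The regret bound is Lemma 4(a). Now condition on one half of the sample. By Lemma 4(b), $P\Gamma_b(\hat\eta)=\psi(P)+o_P(n^{-1/2})$, while $P\Gamma_b(\eta)=\psi(P)$ exactly.

Since $\varepsilon_1/b=o_P(1)$, Lemma 4(c) gives $\|\Gamma_b(\hat\eta)-\Gamma_b(\eta)\|_{L^2(P)}=o_P(1)$. Chebyshev's inequality on the other half, followed by averaging over the two halves, yields
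$$\psi_n-\psi(P)=(P_n-P)\Gamma_b(\eta)+o_P(n^{-1/2}),\qquad \sigma_n^2=\operatorname{Var}\Gamma_b(\eta)+o_P(1).$$
Both statements are uniform when the conditions are.

The variables $\Gamma_b(\eta)$ are uniformly bounded. Because $E\omega_K=1$, their variance is at least $E\{\omega_K^2\operatorname{Var}(Y\mid Z)\}\ge1/B$. The Berry–Esseen theorem gives uniform normality. At fixed $P$, the last assertion of Lemma 4(c) allows us to replace $\Gamma_b(\eta)$ by $\Gamma_0(\eta)$. ∎

### 3.3 The best outcome under a budget

An investigator may prefer to limit the cost rather than subtract it from the outcome. For $\beta>0$, let
$$\Psi_\beta(P)=\sup\Big\{E^dY:\ E^d\sum_tc(A_t,d_t)\le\beta\Big\}.$$
Write $\psi_\lambda$, $d_\lambda$ and $D_\lambda^\star$ for the preceding objects when the cost is $\lambda c$. Let $\kappa(\lambda)$ be the expected total of $c$ under $d_\lambda$. We say that the budget *binds* if $\kappa(\lambda)>\beta$ for some $\lambda>0$.

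**Theorem 3 (Efficiency under a binding budget).** *Suppose Assumptions 1 and 2 hold and the budget binds at $P$. There is a unique $\lambda^\star$ with $\kappa(\lambda^\star)=\beta$, and $d_{\lambda^\star}$ attains $\Psi_\beta(P)$. The parameter $\Psi_\beta$ is pathwise differentiable at $P$ with efficient influence function $D^\star_{\lambda^\star}(P)$.*

*Let $\Lambda\subset(0,\infty)$ be a compact interval containing $\lambda^\star$. On each half of the sample, suppose $\hat P\in\mathcal P(B'')$ satisfies $\rho(\hat P,P)=o_P(n^{-1/4})$, and let $\hat\lambda$ minimize $\psi_\lambda(\hat P)+\lambda\beta$ over $\Lambda$. Run Algorithm 1 with $\hat P$ and cost $\hat\lambda c$, adding $\hat\lambda\beta$ to each evaluation. The resulting estimator of $\Psi_\beta(P)$ is asymptotically linear with influence function $D^\star_{\lambda^\star}(P)$.*

## 4 Minimax rates

Condition 2 asks for an $n^{-1/4}$ rate on a derivative, which is more than is needed to evaluate a fixed policy. We now show that the smoothness this requires is necessary. Let $\mathcal P_s(B)$ consist of the laws in $\mathcal P(B)$ for which $p$ and $Q$ have $s$-Hölder norm at most $B$, and put
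$$\alpha=\frac{2s-2}{2s+q}.$$

**Theorem 4 (Minimax rates).** *Let $s>2$ and suppose Assumption 2 holds.*

*(a) There are nuisance estimators for which, uniformly over $\mathcal P_s(B)$,*
$$\psi_n-\psi(P)=O_P\{n^{-1/2}+(\log n/n)^\alpha\},\qquad \psi(P)-V(\hat d;P)=O_P\{(\log n/n)^\alpha\}.$$
*If $s>2+q/2$, they satisfy Conditions 1–3 uniformly.*

*(b) If $B\ge B_0(\phi,s,q)$, there is $c_3>0$ such that*
$$\liminf_n\ \inf_{\tilde\psi}\ \sup_{P\in\mathcal P_s(B)}P\Big[|\tilde\psi-\psi(P)|\ge c_3\{n^{-1/2}+n^{-\alpha}(\log n)^{-4}\}\Big]\ge\tfrac14,$$
$$\liminf_n\ \inf_{\tilde d}\ \sup_{P\in\mathcal P_s(B)}P\big[\psi(P)-V(\tilde d;P)\ge c_3n^{-\alpha}\big]\ge\tfrac14 .$$
*The infima are over all estimators and all learned policies. Both bounds hold even when $p$ is known to be uniform.*

Since $\alpha>1/2$ exactly when $s>2+q/2$, this locates the threshold for root-$n$ inference.

For many smooth functionals, higher-order influence functions improve the rate of first-order estimators (Robins et al., 2008). Here they cannot improve the exponent. The hardest laws are those at which the penalized outcome regression is about to lose concavity, so that the optimal policy is about to acquire jumps. Near these laws the first-order expansion (4) remains valid, but its remainder is not a quadratic form in the perturbation.

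## 5 Discussion

The natural value of treatment is usually introduced to make an intervention realistic. Our results show that it also makes optimization regular. The optimal value can be reported with an ordinary Wald interval whether or not treatment has an effect and whether or not the best dose is unique.

Several questions remain open. Our minimax bounds differ by logarithmic factors and do not settle the case $s=2+q/2$. The lower bound for the value uses laws at the edge of concavity, so faster rates may be possible if the penalized regression is known to be uniformly concave.

We assume a fixed number of time points and a density bounded below, and our constants may grow exponentially with $K$. Costs such as $|x-a|$ and hard caps on the shift can place atoms in the modified treatment and are not covered. Finally, we have not studied the computation or finite-sample performance of Algorithm 1.

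# Supplementary Materials

## S1 Stability of the optimal modification

**Proof of Lemma 1.** Put $u=\nabla\phi(a)$. Up to a term depending only on $a$, the objective is $u\cdot x-\phi(x)+F(x)$. Its maximum $f(u)$ is convex in $u$, and every maximizer is a subgradient of $f$ at $u$. Since $f$ is differentiable almost everywhere, the maximizer is almost everywhere unique.

The change of variables gives $da=\prod_j\mu(u_j)\,du$, where $\mu$ is the derivative of $(\phi')^{-1}$. This $\mu$ is a probability density bounded by $1/(4c_1)$. For $w>0$, define
$$S_w(u)=\sum_{j=1}^m\{f(u+we_j)+f(u-we_j)-2f(u)\}.$$
Each summand is nonnegative. Its Lebesgue integral over $u_j\in\mathbb R$ equals $w^2$ times the total increase of $\partial_jf$ along that line. That increase is at most one, because $\partial_jf\in[0,1]$. Therefore
$$\int S_w\,da\le \frac{mw^2}{4c_1}. \tag{S1}$$

Write $x=T_F(a)$ and $x'=T_{F'}(a)$. Optimality of $x'$ for $F'$ gives
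$$0\le R\le(F'-F)(x')-(F'-F)(x)\le\gamma|x'-x|_\infty.$$
Choose $e\in\{\pm e_j\}$ with $e\cdot(x'-x)=|x'-x|_\infty$. Evaluating the objective at $x'$ and at $x$ gives
$$f(u+we)\ge f(u)-R+w\,e\cdot x',\qquad f(u-we)\ge f(u)-w\,e\cdot x .$$
Adding these, $S_w(u)\ge(w-\gamma)|x'-x|_\infty$. For $\gamma>0$, take $w=2\gamma$ and apply (S1) to obtain both bounds. The case $\gamma=0$ follows from uniqueness. ∎

**Proof of Lemma 2.** Since $\phi'$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$, the maximizer $x$ is interior. The first-order condition reads $a=\iota(x)$, where
$$\iota_j(x)=(\phi')^{-1}\{\phi'(x_j)-\partial_jF(x)\}.$$

Suppose $x,a\in(0,1)$ are scalars with $|\phi'(x)-\phi'(a)|\le B'$. Assumption 2 gives $|\operatorname{logit}x-\operatorname{logit}a|\le B'/c_1$. Hence $a(1-a)$ and $x(1-x)$ agree up to a bounded factor, and $|a-x|\le Cx(1-x)$.

It follows that the map $(x,w)\mapsto a=(\phi')^{-1}\{\phi'(x)+w\}$ has bounded partial derivatives $\phi''(x)/\phi''(a)$ and $1/\phi''(a)$ on $(0,1)\times[-B',B']$. As $\nabla F$ is Lipschitz, so is $\iota$. For a Borel set $E$, we have $\{a:T_F(a)\in E\}\subset\iota(E)$, and the latter set has Lebesgue measure at most $\operatorname{Lip}(\iota)^m\operatorname{Leb}(E)$. ∎

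**Proof of Lemma 3.** Let $\pi(l,a\mid y)$ be the density of $(L_t,A_t)$ given $X_{t-1}=y$. Both $\pi$ and $g_t$ are ratios of marginals of $p$. They are therefore bounded in $C^{1,1}$, bounded below, and Lipschitz in $p$ for the $C^1$ norm.

One step of (1) sends a function $F(y,l,x)$ to
$$G(y)=\iint v(a,y,l)\,\pi(l,a\mid y)\,da\,dl,\qquad v(a,y,l)=\max_x\{F(y,l,x)-c(a,x)\}.$$
Suppose $F$ is bounded in $C^{1,1}$. Then $v$ is bounded, and Lipschitz in $y$ uniformly in $(a,l)$.

Fix $(y,l)$. For almost every $a$ the maximizer $T$ is unique. For such $a$, compactness shows that the maximizers at $y'$ converge to $T$ as $y'\to y$. Comparing the objectives at these two maximizers shows that $v$ is differentiable at $y$, with gradient $\nabla_yF(y,l,T)$. Dominated convergence gives
$$\nabla G(y)=\iint\{\nabla_yF(y,l,T)\,\pi+v\,\nabla_y\pi\}\,da\,dl. \tag{S2}$$

Now compare $(F,\pi,y)$ with a second triple $(F',\pi',y')$ obeying the same bounds. Put
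$$\delta=\|F-F'\|_{C^1}+\|\pi-\pi'\|_{C^1}+|y-y'|_\infty.$$
The function $F(y,l,\cdot)-F'(y',l,\cdot)$ has supremum and Lipschitz constant at most $C\delta$. Hence $|v-v'|\le C\delta$, and Lemma 1 gives $\int|T-T'|_\infty da\le C\delta$. Since $\nabla_yF$ is Lipschitz, (S2) yields
$$|G(y)-G'(y')|+|\nabla G(y)-\nabla G'(y')|\le C\delta .$$
Taking $(F',\pi')=(F,\pi)$ bounds $G$ in $C^{1,1}$. Taking $y'=y$ gives stability in $C^1$. Backward induction on $t$ completes the proof. ∎

## S2 Second-order remainder of the efficient influence function

**Proof of Lemma 4.** Let $\gamma_t(h)=\operatorname{Lip}\{\Delta_t(h,\cdot)\}$ and
$$R_t(a,h)=v_t(a,h)-Q_t(h,d_t')+c(a,d_t').$$
Lemma 1 gives $\int R_t\,g_t\,da\le C\gamma_t(h)^2$. By Lemma 2, all the weights and $\Gamma_b(\eta')$ are bounded by $C$.

*(a)* By Lemma 2, the law of $H_t$ under $d'$ has a bounded density relative to its law under $P$. The claim follows from (2).

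*(b)* Use $E(v_{t+1}\mid X_t)=Q_t$, where $v_{K+1}=Y$, and regroup (3). With $\omega_0'=1$,
$$P\Gamma_b(\eta')-\psi(P)=\sum_{t=1}^KE\big[\omega_{t-1}'\{(v_t'-v_t)(A_t,H_t)-r_t'\Delta_t(X_t)\}\big].$$
The weight $\omega'_{t-1}$ is a function of $H_t$, and $v_t'-v_t=\Delta_t(h,d_t')-R_t$. Suppressing $t$ and $h$, the conditional mean of the braces given $H_t=h$ is
$$-\int Rg+\int\Delta(d')(g-g')+\Big\{\int\Delta(d')g'-\int\Delta\,\tilde g_b'\Big\}+\int\Delta\,\tilde g_b'\,\frac{g'-g}{g'} .$$
The first term is $O(\gamma^2)$. The second and fourth are bounded by $C\sup|\Delta|\int|g'-g|$. The third is at most $b\gamma$ in absolute value, because binning moves mass only within cubes of side $b$. Taking expectations and applying the Cauchy–Schwarz inequality proves (b).

*(c)* Fix $t$ and $h$, and let $A\sim g$. Then
$$\int|\tilde g_b'-\tilde g_b|\le\int|g'-g|+2\Pr\{d'(A)\text{ and }d^\star(A)\text{ lie in different cubes}\}.$$
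For any $w>0$, the last event requires that $|d'(A)-d^\star(A)|_\infty>w$ or that $d^\star(A)$ be within $w$ of a face of the grid. By Lemmas 1 and 2, these events have probabilities at most $C\gamma/w$ and $Cw/b$. Optimizing over $w$ gives $C(\gamma/b)^{1/2}$.

The weights are bounded, so $E(r_t'-r_t)^2\le C\{\varepsilon_g+(\varepsilon_1/b)^{1/2}\}$, where $r_t$ also uses width $b$. In addition, $|v_t'-v_t|\le\sup_x|\Delta_t|$. Substituting into (3) proves the inequality.

Finally, for each $h$ the grid averages of $\tilde g_{t,0}(\cdot\mid h)$ converge to it in $L^1$. Bounded convergence gives the last assertion. ∎

## S3 Budget constraints

**Proof of Theorem 3.** Constants in this section may also depend on $P$, $\beta$ and $\Lambda$.

*Dependence on $\lambda$.* The value $\psi_\lambda$ is $\lambda$ times the value for cost $c$ and terminal function $Q/\lambda$. Treat $1/\lambda$ as an extra baseline argument in the proof of Lemma 3. On any compact $\Lambda\subset(0,\infty)$, that proof shows that $\psi_\lambda$ and the functions $Q_t$ are jointly $C^{1,1}$ in $\lambda$ and their other arguments. It also gives
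$$\|\psi_\cdot(P')-\psi_\cdot(P)\|_{C^1(\Lambda)}\le C\rho(P,P'). \tag{S3}$$

Since $\psi_{\lambda'}\ge\psi_\lambda-(\lambda'-\lambda)\kappa(\lambda)$, the function $\psi_\lambda$ is convex with derivative $-\kappa(\lambda)$. Thus $\kappa$ is continuous. Comparison with the identity policy gives $\kappa(\lambda)\le1/\lambda$. As the budget binds, some $\lambda^\star$ solves $\kappa(\lambda^\star)=\beta$.

Put $M(\lambda)=\psi_\lambda+\lambda\beta$. Every feasible policy has $E^dY\le M(\lambda)$ for all $\lambda$, with equality for $d_{\lambda^\star}$ at $\lambda^\star$. Hence $\Psi_\beta=M(\lambda^\star)=\min M$.

*Quadratic growth.* Let $t_0$ be the last time at which $d_{\lambda^\star}$ has positive expected cost. Afterwards it almost surely leaves treatment unchanged. Its dose $x$ at time $t_0$ must therefore almost surely maximize $Q^\circ(h,\cdot)-\lambda^\star c(a,\cdot)$, where $Q^\circ=E(Y\mid X_{t_0})\in C^{1,1}$.

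Let $d^\nu$ follow $d_{\lambda^\star}$ before $t_0$, administer $x+\nu(a-x)$ at $t_0$, and make no later change. By Lemma 2, for sufficiently small $|\nu|$ this dose lies in the cube and its cost has a bounded second derivative in $\nu$. The first-order condition and Taylor's theorem give
$$V_{\lambda^\star}(d^\nu)\ge\psi_{\lambda^\star}-C\nu^2,\qquad E^{d^\nu}\sum_tc=\beta-k\nu+O(\nu^2),$$
where $k=E^{d_{\lambda^\star}}[\{\nabla\phi(x)-\nabla\phi(a)\}\cdot(x-a)]>0$. Consequently, for $\lambda\in\Lambda$,
$$M(\lambda)\ge V_\lambda(d^\nu)+\lambda\beta\ge M(\lambda^\star)+k(\lambda-\lambda^\star)\nu-C\nu^2 .$$
Taking $\nu$ to be a small multiple of $\lambda-\lambda^\star$ yields
$$M(\lambda)-M(\lambda^\star)\ge(\lambda-\lambda^\star)^2/C. \tag{S4}$$
In particular, $\lambda^\star$ is unique.

*Differentiability.* Let $\lambda'$ minimize $\psi_\lambda(P')+\lambda\beta$ over $\Lambda$, and write $\rho=\rho(P,P')$. By (S3), $M(\lambda')-M(\lambda^\star)\le C\rho|\lambda'-\lambda^\star|$. Combining this with (S4),
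$$|\lambda'-\lambda^\star|\le C\rho,\qquad 0\le M(\lambda')-M(\lambda^\star)\le C\rho^2. \tag{S5}$$
Choose $\Lambda$ with $\lambda^\star$ in its interior. For small $\rho$, the point $\lambda'$ is then interior, and by convexity it is a global minimizer for $P'$. From (S3) and (S5),
$$\Psi_\beta(P')-\Psi_\beta(P)=\psi_{\lambda^\star}(P')-\psi_{\lambda^\star}(P)+O(\rho^2).$$
Theorem 1 now gives the efficient influence function.

*Estimation.* Take $P'=\hat P$. Lemma 4(b) holds uniformly over the costs $\lambda c$, $\lambda\in\Lambda$. The conditional mean of each evaluation is therefore $M(\hat\lambda)+O(\rho^2+b\rho)$. By (S5), this is $\Psi_\beta(P)+o_P(n^{-1/2})$.

Rescale each $\hat Q_t$ by $\lambda^\star/\hat\lambda$ and use the cost $\lambda^\star c$. This leaves the policy and weights unchanged, and changes $\Gamma_b$ by $O(\rho)$. The rescaled candidate has all three errors of order $O(\rho)$. Lemma 4(c) applies, and the proof finishes as for Theorem 2. ∎

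## S4 Minimax rates

### S4.1 Upper bounds

The functions $p$ and $pQ$ are $s$-Hölder. Estimate them by boundary-corrected wavelet projections of the empirical measure and its $Y$-weighted version, at resolution $(\log n/n)^{1/(2s+q)}$. The standard sup-norm bounds for these estimators and their first derivatives give $C^1$ errors of order
$$O_P\{(\log n/n)^{(s-1)/(2s+q)}\},$$
uniformly over $\mathcal P_s(B)$ (Stone, 1982; Giné and Nickl, 2016, Chapter 5).

Let $\hat P\in\mathcal P_s(B)$ have $(p,pQ)$ closest to these estimates in $C^1$, up to $1/n$. Since densities in the model are bounded below, $\rho:=\rho(\hat P,P)=O_P\{(\log n/n)^{\alpha/2}\}$.

By Lemmas 3 and 4, the regret is $O(\rho^2)$ and the estimation error is $O_P(n^{-1/2}+\rho^2+b\rho)$. As $2b\rho\le n^{-1/2}+\rho^2$, the stated rates follow. If $s>2+q/2$, then $\rho=o_P(n^{-1/4})$ uniformly. This proves Theorem 4(a).

### S4.2 A family of laws at the edge of concavity

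Take $p\equiv1$ and $Y$ Bernoulli. Write $z=(x,y)$, where $x$ is the first coordinate of the last treatment and $y$ collects the other $q-1$ coordinates. Set $\ell=(c_0/n)^{1/(2s+q)}$ for a small constant $c_0$.

Fix a small $\delta>0$ and let $I=[1/2-\delta,1/2+\delta]$. Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to one on $I$ and supported within $2\delta$ of $1/2$. Define $F$ by
$$F''=\chi_0\,(\phi''-\ell^{s-2}),\qquad F(1/2)=1/2,\qquad F'(1/2)=0 .$$
Then $\Phi=\phi-F$ is strictly convex, and $\Phi''=\ell^{s-2}$ on $I$.

Choose a smooth $\zeta$ supported in $[-1/2,1/2]$ with $|\zeta|\le1/8$ and $\zeta''\le2$, such that $\zeta''=2$ on an interval $[-\delta',\delta']$. Choose a smooth $\chi$ supported in $(-1,1)^{q-1}$, with values in $[0,1]$ and equal to one on $[-1/2,1/2]^{q-1}$. If $q=1$, take $\chi=1$.

Place $J\asymp\ell^{-q}$ adjacent grid cubes of side $2\ell$, with centers $(x_j,y_j)$, inside $I\times[0,1]^{q-1}$. For $\theta\in[0,1]^J$, let $P_\theta$ have outcome regression $F(x)+\Delta_\theta(x,y)$, where
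$$\Delta_\theta(x,y)=\ell^s\sum_{j=1}^J\theta_j\,\zeta\Big(\frac{x-x_j}{\ell}\Big)\chi\Big(\frac{y-y_j}{\ell}\Big).$$
For small $\delta$ and large $n$, these regressions take values in $[1/4,3/4]$. Their Hölder norms are bounded independently of $n$ and $\theta$. Thus $P_\theta\in\mathcal P_s(B)$ for $B\ge B_0$.

**Lemma S1.** *Uniformly in $\theta$,*
$$\psi(P_\theta)-\psi(P_0)=\frac{\ell^{2s-2+q}}{\phi''(1/2)}\sum_{j=1}^J\{k_1\theta_j+k_2\theta_j^2-\bar U(\theta_j)\}+O(\ell^{3s-4}).$$
*The constants $k_1$ and $k_2>0$ and the continuous function $\bar U$ do not depend on $n$. The function $\bar U$ vanishes on $[0,1/2]$, and $\bar U(\vartheta)\gtrsim(\vartheta-1/2)^2$ on $[1/2,1]$.*

*Proof. Step 1: optimizing over $x$.* Fix $y$. Let $a$ be the natural value of the coordinate $x$ and put $u=\phi'(a)$. Up to a term depending only on $a$, the optimum over $x$ is
$$f_y(u)=\max_x\{ux-\Phi(x)+\Delta_\theta(x,y)\}.$$
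Let $f^0$ denote this function for $\theta=0$.

For $\vartheta\in[0,1]$ we have $\vartheta\zeta(\xi)\le(1-|\xi|)^2/2$. So, on the $x$-interval of each cube, $\Phi-\Delta_\theta(\cdot,y)$ lies above the tangents of $\Phi$ at both endpoints. By convexity of $\Phi$, the tangent at any such endpoint lies below $\Phi-\Delta_\theta(\cdot,y)$ on all of $[0,1]$, and touches it at that endpoint.

Therefore, if $u$ lies between the slopes of $\Phi$ at two consecutive endpoints, the maximum is attained between those endpoints. For all other $u$, we have $f_y(u)=f^0(u)$. In particular, $f_y(u)=f^0(u)$ outside $\Phi'(I)$, an interval of length $2\delta\ell^{s-2}$ centered at $\phi'(1/2)$.

In cube $j$, substitute $x=x_j+\ell\xi$ and $u=\Phi'(x_j)+\ell^{s-1}w$, with $\xi,w\in[-1,1]$. Writing $\vartheta=\theta_j\chi\{(y-y_j)/\ell\}$ and $W_\vartheta(\xi)=\xi^2/2-\vartheta\zeta(\xi)$, we obtain
$$f_y(u)-f^0(u)=\ell^s\Big[\max_{|\xi|\le1}\{w\xi-W_\vartheta(\xi)\}-\frac{w^2}2\Big].$$
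Let $G(\vartheta)$ be the integral of the bracket over $w\in[-1,1]$. On $\Phi'(I)$ we have $da=\{1/\phi''(1/2)+O(\ell^{s-2})\}\,du$. Hence
$$\iint(f_y-f^0)\,da\,dy=\frac{\ell^{2s-2+q}}{\phi''(1/2)}\sum_j\int_{[-1,1]^{q-1}} G\{\theta_j\chi(y)\}\,dy+O(\ell^{3s-4}). \tag{S6}$$

*Step 2: the other treatments.* As a function of $y$, $f_y(u)$ is Lipschitz with constant $O(\ell^{s-1})$, and it is constant unless $u\in\Phi'(I)$. Since the cost is at least quadratic, modifying the arguments of a $\gamma$-Lipschitz function gains at most $C\gamma^2$.

Modifying the remaining coordinates of $A_K$ thus gains $O(\ell^{2s-2})$ on a set of natural values of measure $O(\ell^{s-2})$, and nothing elsewhere. The total gain is $O(\ell^{3s-4})$.

For the same reasons, and because $p\equiv1$, the function $Q_{K-1}$ is Lipschitz with constant $O(\ell^{2s-3})$. Maximizing and averaging preserve this bound for all earlier $Q_t$. Each earlier time therefore gains $O(\ell^{4s-6})$, which is $O(\ell^{3s-4})$ because $s>2$. So the left side of (S6) equals $\psi(P_\theta)-\psi(P_0)+O(\ell^{3s-4})$.

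*Step 3: computing $G$.* Let $\bar W$ be the greatest convex minorant of $W=W_\vartheta$ on $[-1,1]$. It has a Lipschitz derivative, with $\bar W(\pm1)=1/2$ and $\bar W'(\pm1)=\pm1$. Substituting $w=\bar W'(\xi)$ and integrating by parts twice,
$$G(\vartheta)+\frac13=\int_{-1}^1(\xi\bar W'-\bar W)\bar W''\,d\xi=\frac12\|\bar W'\|_2^2 .$$
The difference $W-\bar W$ vanishes at $\pm1$ and on the support of $d\bar W'$. Hence $\int(W'-\bar W')\bar W'=0$, and $\|\bar W'\|_2^2=\|W'\|_2^2-\|W'-\bar W'\|_2^2$. This gives
$$G(\vartheta)=\vartheta\int\zeta+\frac{\vartheta^2}2\|\zeta'\|_2^2-U(\vartheta),\qquad U(\vartheta)=\frac12\|W'-\bar W'\|_2^2\ge0 .$$

For $\vartheta\le1/2$, the function $W$ is convex and $U(\vartheta)=0$. For $\vartheta>1/2$, the function $W'$ is linear with slope $-(2\vartheta-1)$ on $[-\delta',\delta']$, whereas $\bar W'$ is nondecreasing. The nondecreasing function closest in $L^2$ to a decreasing one is its mean, so $U(\vartheta)\ge(2\vartheta-1)^2\delta'^3/3$.

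Put $\bar U(\vartheta)=\int U\{\vartheta\chi(y)\}\,dy$. Since $\chi=1$ on a set of positive measure, the lemma follows from (S6). ∎

### S4.3 Lower bound for the value

Let $N=\lceil\log n\rceil$, and let $e_N$ be the error of the best uniform approximation of $\bar U$ on $[0,1]$ by a polynomial of degree $N$. That polynomial is bounded by $e_N$ on $[0,1/2]$. Chebyshev's extremal inequality bounds its value at $1/2+N^{-2}$ by
$$e_N\cosh\{N\operatorname{arcosh}(1+4N^{-2})\}\le 20\,e_N.$$
Since $\bar U(1/2+N^{-2})\gtrsim N^{-4}$, we conclude that $e_N\gtrsim N^{-4}$.

By duality for best polynomial approximation (Lepski et al., 1999; Cai and Low, 2011), there are probability measures $\Pi_0,\Pi_1$ on $[0,1]$ that have the same first $N$ moments and whose integrals of $\bar U$ differ by $2e_N$. Draw the $\theta_j$ independently from one of these measures.

In Lemma S1, the linear and quadratic terms have equal means under the two priors. The means of the leading term therefore differ by at least a constant times $\ell^{2s-2}N^{-4}$. Its standard deviation is $O(\ell^{2s-2+q/2})$. This standard deviation and the remainder $O(\ell^{3s-4})$ are both negligible relative to the difference.

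We next show that the two mixtures are indistinguishable. Condition on $Z_1,\dots,Z_n$. In cube $j$, the likelihood ratio of $P_\theta$ to $P_0$ is $\prod_i(1+\theta_jw_i\epsilon_i)$. Here the $\epsilon_i$ are the standardized outcomes, which are independent under $P_0$, and $|w_i|\le C\ell^s$.

The expected number of observations in a cube is $n(2\ell)^q=2^qc_0\ell^{-2s}$. By Chernoff's bound, with probability tending to one no cube contains more than twice this number. For small $c_0$, we then have $\sum_iw_i^2\le1$ in every cube.

Expand the product. The terms $\prod_{i\in S}\epsilon_i$ are orthonormal, and those with $|S|\le N$ cancel between the two mixtures. The squared $L^2(P_0)$ distance between the mixture likelihood ratios in one cube is thus at most
$$\sum_{|S|>N}\prod_{i\in S}w_i^2\le\sum_{k>N}\frac1{k!}\le\frac2{(N+1)!}.$$
The cubes are conditionally independent. The total variation distance between the two mixtures is therefore at most $J\{2/(N+1)!\}^{1/2}+o(1)$, which tends to zero.

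An estimator with error below a sufficiently small multiple of $\ell^{2s-2}N^{-4}$ would distinguish the two priors. Its worst-case probability of exceeding that error is consequently at least $1/2-o(1)$. Finally, $\ell^{2s-2}N^{-4}\asymp n^{-\alpha}(\log n)^{-4}$.

The term $n^{-1/2}$ follows from the two-point bound for $Q\equiv1/2\pm c_0n^{-1/2}$, where $\psi$ equals the constant value of $Q$.

### S4.4 Lower bound for the regret

By the Varshamov–Gilbert bound, $\{0,1/2\}^J$ contains a set $\Theta$ of at least $2^{J/8}$ vectors, any two of which differ in at least $J/8$ coordinates. For a fixed policy, $V(d;P_\theta)$ is affine in $\theta$. For distinct $\theta,\theta'\in\Theta$, the regrets of any policy under $P_\theta$ and $P_{\theta'}$ therefore sum to at least
$$\psi(P_\theta)+\psi(P_{\theta'})-2\psi(P_{(\theta+\theta')/2})\gtrsim\ell^{2s-2}.$$
The last inequality follows from Lemma S1, because $\bar U=0$ on $[0,1/2]$ and $k_2>0$.

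A policy with regret below a sufficiently small multiple of $\ell^{2s-2}$ thus identifies $\theta$. However,
$$\mathrm{KL}(P_\theta^{n},P_0^{n})\le Cn\ell^{2s}=Cc_0\ell^{-q},$$
which is an arbitrarily small fraction of $\log|\Theta|$ when $c_0$ is small. By Fano's inequality (Tsybakov, 2009, Chapter 2), every procedure fails to identify some $\theta\in\Theta$ with probability at least $1/2$ for large $n$. Since $\ell^{2s-2}\asymp n^{-\alpha}$, this completes the proof of Theorem 4(b). ∎
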